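\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Berg}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\WZW}{\mathrm{WZW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}

\title{The Wess-Zumino-Witten functional\\ from a single direct image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of two theorems of Finski on polarized families of projective manifolds: the formula for the infimum of the Wess-Zumino-Witten functional in terms of Harder-Narasimhan slopes, and the existence of approximate solutions to the related Monge-Amp\`ere type equation.

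Each form in our minimizing sequence is a Fubini-Study form of one direct image. It is obtained by adding, with rapidly decreasing coefficients, one seminorm for each step of the Harder-Narasimhan filtration. Fatou's lemma and a count of lattice points take the place of submultiplicative filtrations, geodesic rays and extension theorems.

\tableofcontents

\section{Introduction}\label{s_intro}

Let $\pi : X \to B$ be a holomorphic submersion of connected compact K\"ahler manifolds, with $\dim B = m \geq 1$ and with fibers $X_b$ of dimension $n \geq 1$. We are given a K\"ahler form $\omega_B$ on $B$ and a relatively ample line bundle $L$ on $X$. We write $\HH$ for the set of smooth forms in $c_1(L)$ which are K\"ahler on every fiber. For $t \in \R$, the \textit{Wess-Zumino-Witten equation} asks for $\omega \in \HH$ such that $(\omega - t\pi^*\omega_B)^{n+1} \wedge \pi^*\omega_B^{m-1} = 0$. It extends the Hermite-Einstein equation from projectivized vector bundles to arbitrary families, and in general it has no solution. The failure is measured by
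\begin{equation}
\WZW(t) := \inf_{\omega \in \HH} \int_X \big| (\omega - t\pi^*\omega_B)^{n+1} \wedge \pi^*\omega_B^{m-1} \big|,
\end{equation}
which is the quantity $\WZW(c_1(L) - t\pi^*[\omega_B], \omega_B)$ of \cite{FinWZW}.

Finski computed this number from the direct images $E_k := R^0\pi_* L^{\otimes k}$. We always take $k$ so large that $E_k$ is a vector bundle with fibers $H^0(X_b, L^{\otimes k})$, and $L^{\otimes k}$ is very ample on every $X_b$. Let $N_k$ be the rank of $E_k$. A torsion-free sheaf $F$ of rank $r$ on $B$ has slope $\mu(F) := \int_B c_1(\det F)[\omega_B]^{m-1} / (r \int_B [\omega_B]^m)$. Let
\begin{equation}\label{e_HN}
0 = F_0 \subset F_1 \subset \cdots \subset F_q = E_k
\end{equation}
be the Harder-Narasimhan filtration: the quotients $F_j/F_{j-1}$ are torsion-free and semistable, of slopes $\lambda_1 > \cdots > \lambda_q$. The $F_j$ are subbundles outside an analytic set $S \subset B$ of codimension at least two, and $r_j$ denotes the rank of $F_j$. All these data depend on $k$. Repeating each $\lambda_j$ exactly $r_j - r_{j-1}$ times gives numbers $\mu_1 \geq \cdots \geq \mu_{N_k}$, and we put
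\begin{equation}
\eta_k := \frac{1}{N_k} \sum_{i=1}^{N_k} \delta_{\mu_i/k}, \qquad \mathcal V := \int_X c_1(L)^n \, \pi^*[\omega_B]^m.
\end{equation}

\begin{thm}[{Finski \cite[Theorem 1.1]{FinWZW}}]\label{t_1}
The measures $\eta_k$ converge weakly to a compactly supported probability measure $\eta^{HN}$, and for every $t \in \R$,
\begin{equation}
\WZW(t) = (n+1)\, \mathcal V \int_\R |x - t| \, d\eta^{HN}(x).
\end{equation}
\end{thm}

The convergence of $\eta_k$ is due to Chen \cite{Chen} for $m = 1$ and to Finski \cite{FinLow} in general. We do not assume it, as it comes out of the proof.

The second theorem describes minimizing forms. Write $\omega \in \HH$ as $c_1(L,h)$, and give $E_k$ the $L^2$-metric defined by $h$ and the volume forms $\omega^n/n!$ of the fibers. For $b \notin S$, take an orthonormal basis $s_1, \ldots, s_{N_k}$ of $E_{k,b}$ whose first $r_j$ vectors span $F_{j,b}$ for every $j$. On $X_b$, set
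\begin{equation}\label{e_pot}
\HN_k(\omega) := \sum_{i=1}^{N_k} \mu_i \, |s_i|^2_{h^{\otimes k}}.
\end{equation}
The \textit{Harder-Narasimhan potential} $\HN(\omega)$ is defined in \cite{FinWZW} as the almost everywhere limit of $k^{-n-1}\HN_k(\omega)$.

\begin{thm}[{Finski \cite[Theorem 1.7]{FinWZW}}]\label{t_2}
For every $\epsilon > 0$, there is $\omega \in \HH$ such that
\begin{equation}\label{e_t2}
\limsup_{k \to \infty} \int_X \Big| \omega^{n+1} \wedge \pi^*\omega_B^{m-1} - (n+1) \frac{\HN_k(\omega)}{k^{n+1}} \, \omega^n \wedge \pi^*\omega_B^m \Big| \leq \epsilon.
\end{equation}
In particular, by Fatou's lemma,
\begin{equation}\label{e_t2b}
\int_X \big| \omega^{n+1} \wedge \pi^*\omega_B^{m-1} - (n+1)\, \HN(\omega) \, \omega^n \wedge \pi^*\omega_B^m \big| \leq \epsilon.
\end{equation}
\end{thm}

\begin{rem}
The statement in \cite{FinWZW} is (\ref{e_t2b}). The existence of the limit $\HN(\omega)$, established there, serves only to give (\ref{e_t2b}) a meaning. We neither reprove it nor use it for (\ref{e_t2}).
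\end{rem}

To state the result from which we derive both theorems, we attach to $\omega \in \HH$ a function $\kappa_\omega$, its \textit{horizontal mean curvature}, and a probability measure $\nu_\omega$ on $X$:
\begin{equation}\label{e_kappa}
\omega^{n+1} \wedge \pi^*\omega_B^{m-1} = (n+1)\, \kappa_\omega \, \omega^n \wedge \pi^*\omega_B^m, \qquad \nu_\omega := \frac{1}{\mathcal V}\, \omega^n \wedge \pi^*\omega_B^m.
\end{equation}
Expanding the power of $\omega - t\pi^*\omega_B$, we get
\begin{equation}\label{e_I}
\WZW(t) = (n+1)\,\mathcal V \cdot I(t), \qquad I(t) := \inf_{\omega \in \HH} \int_X |\kappa_\omega - t| \, d\nu_\omega.
\end{equation}

\begin{thm}\label{t_3}
There is $C > 0$ such that, for every large $k$, some $\omega \in \HH$ satisfies
\begin{equation}
\int_X |\kappa_\omega - t| \, d\nu_\omega \leq \int_\R |x - t| \, d\eta_k(x) + \frac{C}{k} \qquad \text{for all } t \in \R.
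\end{equation}
One can take for $k\omega$ the Fubini-Study form of a smooth Hermitian metric on $E_k$.
\end{thm}

Here is the idea. The sections in $F_j$ define a singular metric on $L$ whose horizontal mean curvature is essentially at least $\lambda_j/k$. On a generic fiber, it carries a proportion at least $r_j/N_k - O(1/k)$ of the volume. We start from $F_1$ and add $F_2, F_3, \ldots$, each with a much smaller coefficient than the previous one. By Fatou's lemma, a small enough new term removes almost no volume from the region where the earlier terms dominate. So the distribution of $\kappa_\omega$ lies essentially to the right of $\eta_k$. The two have almost the same mean, hence they are close.

Let us compare this with earlier work. The only previous proof known to us is the original one \cite{FinWZW}, and we owe to it the plan of taking Fubini-Study forms built from approximate critical Hermitian structures on $E_k$. There, such a structure is moved along a geodesic ray, and the result is analyzed on all the bundles $E_{kl}$, $l \to \infty$. This calls for the submultiplicativity of the filtrations (\ref{e_HN}), their finitely generated approximations, the Toeplitz property of their weight operators, a semiclassical Ohsawa-Takegoshi theorem, estimates for Bergman geodesic rays, and a modification of $B$. We need none of these. Apart from textbook facts, we quote only the semiclassical asymptotics of Theorem \ref{t_MZ} and the theorem on vector bundles recalled as Theorem \ref{t_Sib}. Both are also used in \cite{FinWZW}.

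Several other ideas are borrowed. Our lower bound follows \cite{FinLow}; we add a remainder term, which yields Theorem \ref{t_2}. Passing from the $F_j$ to the linear series that they cut out on a fiber is the basis of Xiao's method \cite{Xiao}. Testing the equation on graphs of holomorphic maps goes back to Coifman-Semmes \cite{CS}, see also Wu \cite{Wu}. Our weighted sum may be viewed as a discrete relative of the Legendre transform of a test curve of Ross-Witt Nystr\"om \cite{RWN}. The volume estimate belongs to the theory of Okounkov bodies, and its sources are given in Section \ref{s_vol}.

The paper is arranged as follows. Section \ref{s_low} proves the lower bound and reduces Theorems \ref{t_1} and \ref{t_2} to Theorem \ref{t_3}. Section \ref{s_glue} proves Theorem \ref{t_3} from two lemmas, which are established in Sections \ref{s_semi} and \ref{s_vol}.

\medskip
\textbf{Notations.} We put $dd^c := \frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $y_+ := \max(y,0)$ and $V := \int_{X_b} c_1(L)^n$. The probability measure $\omega_B^m / \int_B \omega_B^m$ is denoted by $db$, so that $\pi_*\nu_\omega = db$ for all $\omega \in \HH$. For a $(1,1)$-form $\alpha$ on $B$, we let $\Lambda\alpha := \alpha \wedge \omega_B^{m-1}/\omega_B^m$. The \textit{mean curvature} of a Hermitian metric $H$ on a holomorphic vector bundle is $K_H := \Lambda \frac{\sqrt{-1}}{2\pi} R^H$, where $R^H$ is the Chern curvature. The symbol $\|\cdot\|$ stands for the pointwise operator norm.

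\section{Partial Bergman kernels and minimizing sequences}\label{s_low}

In this section we bound $\int |\kappa_\omega - t|\, d\nu_\omega$ from below, with a remainder, and deduce Theorems \ref{t_1} and \ref{t_2} from Theorem \ref{t_3}.

Let $(E,H)$ be a Hermitian holomorphic vector bundle on $B$, and let $F \subset E$ be a subsheaf of rank $r > 0$ with torsion-free quotient. On the open set where $F$ is a subbundle, denote by $\Pi_F$ the orthogonal projection onto $F$, and by $K_F$ the mean curvature of the induced metric. The Gauss-Codazzi equation and the Chern-Weil formula, see \cite[\S I.6, \S V.8]{Kob}, read
\begin{equation}\label{e_GC}
K_F = \Pi_F K_H|_F - \beta_F \ \text{ with } \beta_F \geq 0, \qquad \int_B \Tr[K_F] \, db = r\mu(F).
\end{equation}
Consequently,
\begin{equation}\label{e_CW}
r\mu(F) \leq \int_B \Tr[\Pi_F K_H] \, db, \qquad \text{with equality for } F = E.
\end{equation}

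Now fix $\omega = c_1(L,h) \in \HH$. Let $K_k$ be the mean curvature of the $L^2$-metric on $E_k$, and let $\Berg_k := \sum_i |s_i|^2_{h^{\otimes k}}$ be the fiberwise Bergman function. For a smooth function $f$ on $X$, the Toeplitz operator $T_k(f)$ is the endomorphism of $E_k$ given by $\langle T_k(f)s, s'\rangle_{L^2} = \langle fs, s'\rangle_{L^2}$.

\begin{thm}[{Tian \cite{Tian}, Dai-Liu-Ma \cite{DLM}; Ma-Zhang \cite[Theorem 0.4]{MZ}}]\label{t_MZ}
As $k \to \infty$, uniformly on $X$ and on $B$ respectively,
\begin{equation}
k^{-n}\Berg_k = 1 + O(1/k), \qquad \big\| k^{-1}K_k - T_k(\kappa_\omega) \big\| = O(1/k).
\end{equation}
\end{thm}

In particular, $N_k = Vk^n/n! + O(k^{n-1})$. Using the basis from (\ref{e_pot}), we define over $B \setminus S$ the normalized partial Bergman function
\begin{equation}
\rho_{k,t} := \frac{1}{\Berg_k}\sum_{i \,:\, \mu_i > kt} |s_i|^2_{h^{\otimes k}} \in [0,1].
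\end{equation}

\begin{prop}\label{p_low}
a) There are $R, C_0 > 0$ such that, for large $k$, the measure $\eta_k$ is supported in $[-R,R]$, and $\big| \int x \, d\eta_k - \int \kappa_\omega \, d\nu_\omega \big| \leq C_0/k$ for all $\omega \in \HH$.

b) For every $\omega \in \HH$, there is $C_\omega > 0$ such that, for large $k$ and all $t \in \R$,
\begin{multline}\label{e_low}
2\int_X |\kappa_\omega - t| \cdot \big| \one_{\{\kappa_\omega > t\}} - \rho_{k,t} \big| \, d\nu_\omega \\
\leq \int_X |\kappa_\omega - t| \, d\nu_\omega - \int_\R |x - t| \, d\eta_k + \frac{C_\omega(1 + |t|)}{k}.
\end{multline}
\end{prop}

\begin{proof}
Fix $\omega$ and write $\kappa, \nu$ for $\kappa_\omega, \nu_\omega$. Let $F$ be the step of (\ref{e_HN}) spanned by the $s_i$ with $\mu_i > kt$. We have $\Tr[\Pi_F T_k(f)] = \frac{1}{n!}\int_{X_b} f \rho_{k,t} \Berg_k \, \omega^n$. Hence (\ref{e_CW}) and Theorem \ref{t_MZ} give
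\begin{equation}\label{e_key}
\int (x-t)_+ \, d\eta_k \leq \frac{1}{N_k}\int_B \Tr\big[\Pi_F (k^{-1}K_k - t)\big] db = \int (\kappa - t)\rho_{k,t} \, d\nu + O\Big(\frac{1+|t|}{k}\Big).
\end{equation}
For $F = E_k$ and $t = 0$, the same computation gives the equality $\int x \, d\eta_k = \int \kappa \, d\nu + O(1/k)$. By (\ref{e_kappa}), the number $\int \kappa \, d\nu$ is cohomological, so a constant $C_0$ which works for one $\omega$ works for all.

Theorem \ref{t_MZ} also gives $\|K_k\| \leq Rk$ for some $R$. Then (\ref{e_CW}) for $F_1$ shows that $\lambda_1 \leq Rk$. Subtracting (\ref{e_CW}) for $F_{q-1}$ from the equality for $E_k$ shows that $\lambda_q \geq -Rk$. This proves a).

For $y \in \R$ and $\rho \in [0,1]$, one has $|y| \cdot |\one_{\{y>0\}} - \rho| = y_+ - y\rho$. So, by (\ref{e_key}), the left-hand side of (\ref{e_low}) is at most $2\int (\kappa - t)_+ d\nu - 2\int (x-t)_+ d\eta_k + O((1+|t|)/k)$. As $2y_+ = |y| + y$, part b) follows from a).
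\end{proof}

\begin{proof}[Proof of Theorem \ref{t_1} from Theorem \ref{t_3}]
Put $I_k(t) := \int |x-t| \, d\eta_k$. The left-hand side of (\ref{e_low}) is nonnegative, so $\limsup I_k(t) \leq I(t)$. Theorem \ref{t_3} gives $I(t) \leq \liminf I_k(t)$. Thus $I_k \to I$, and the convergence is locally uniform because the $I_k$ are $1$-Lipschitz.

The measures $\eta_k$ are supported in $[-R,R]$. Any weak limit point $\eta$ satisfies $\int |x-t| \, d\eta = I(t)$, and therefore equals $I''/2$ as a distribution. Hence the whole sequence converges, and we conclude by (\ref{e_I}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_2} from Theorem \ref{t_3}]
Let $\delta > 0$. Theorem \ref{t_3}, applied at one sufficiently high level, provides $\omega \in \HH$ such that
\begin{equation}\label{e_almost}
\int |\kappa - t| \, d\nu \leq I(t) + \delta \qquad \text{for all } t \in [-R,R],
\end{equation}
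where $\kappa := \kappa_\omega$ and $\nu := \nu_\omega$. We keep this form fixed and let $k \to \infty$.

Let $\tilde\kappa$ be the truncation of $\kappa$ to $[-R,R]$. Then $|\kappa - \tilde\kappa| = \frac12(|\kappa - R| + |\kappa + R|) - R$. Since $\eta^{HN}$ is supported in $[-R,R]$, we have $I(R) + I(-R) = 2R$. So (\ref{e_almost}) gives $\int |\kappa - \tilde\kappa| \, d\nu \leq \delta$.

Next, put $v_k := \HN_k(\omega)/(k\Berg_k)$. Since $|\mu_i| \leq Rk$,
\begin{equation}
\tilde\kappa = -R + \int_{-R}^R \one_{\{\kappa > t\}} \, dt, \qquad v_k = -R + \int_{-R}^R \rho_{k,t} \, dt.
\end{equation}
For $\gamma > 0$, we separate the values of $t$ with $|\kappa - t| < \gamma$ from the others, and get
\begin{equation}
|\tilde\kappa - v_k| \leq 2\gamma + \frac{1}{\gamma}\int_{-R}^R |\kappa - t| \cdot \big| \one_{\{\kappa > t\}} - \rho_{k,t} \big| \, dt.
\end{equation}
We integrate against $\nu$ and apply (\ref{e_low}), (\ref{e_almost}) and the uniform convergence $I_k \to I$. The result is $\limsup \int |\tilde\kappa - v_k| \, d\nu \leq 2\gamma + R\delta/\gamma$. We take $\gamma = \sqrt{R\delta}$. As $|v_k| \leq R$ and $k^{-n}\Berg_k \to 1$ uniformly, we arrive at
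\begin{equation}\label{e_stab}
\limsup_{k \to \infty} \int_X \big| \kappa - k^{-n-1}\HN_k(\omega) \big| \, d\nu \leq \delta + 3\sqrt{R\delta}.
\end{equation}
Multiplied by $(n+1)\mathcal V$, this is (\ref{e_t2}) once $\delta$ is small enough.
\end{proof}

\begin{rem}
Only (\ref{e_almost}) was used to obtain (\ref{e_stab}). So \textit{every} form which almost minimizes the functional for all $t \in [-R,R]$ is an approximate solution in the sense of Theorem \ref{t_2}.
\end{rem}

\section{Fubini-Study forms with separated scales}\label{s_glue}

We now prove Theorem \ref{t_3}, postponing the proofs of two lemmas. The first one concerns a single vector bundle. For a semipositive Hermitian form $g$, we write $g(\xi)$ for $g(\xi,\xi)$.

\begin{lem}\label{l_semi}
Fix $k$. There are smooth semipositive Hermitian forms $g_1, \ldots, g_q$ on $E_k^*$, defined over all of $B$, and a continuous function $e \geq 0$ on $B \setminus S$ with $\int_B e \, db \leq 1$, such that:

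a) The form $g_q$ is positive definite. Over $B \setminus S$, the kernel of $g_j$ is the annihilator of $F_j$.

b) If $\xi$ is a local holomorphic section of $E_k^*$ over $B \setminus S$, then, wherever $g_j(\xi) > 0$,
\begin{equation}
\Lambda dd^c \log g_j(\xi) \geq \lambda_j - e.
\end{equation}
\end{lem}

The second one concerns a single fiber. In it, sections are viewed as functions by means of local frames.

\begin{lem}\label{l_vol}
There is $C_1 > 0$ with the following property. For any $b \in B$, any large $k$, and any $s_1, \ldots, s_p \in H^0(X_b, L^{\otimes k})$ with linear span $W$ and common zero set $Z$,
\begin{equation}
\int_{X_b \setminus Z} \Big( dd^c \log \sum_i |s_i|^2 \Big)^n \geq n! \dim W - C_1 k^{n-1}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t_3}]
Fix a large $k$, and take $g_j$ and $e$ from Lemma \ref{l_semi}. A local holomorphic frame $\ell$ of $L$ gives a nowhere vanishing holomorphic section $\ev$ of $\pi^*E_k^*$, defined by $\ev(x)(s) := s(x)/\ell^{\otimes k}(x)$. For positive constants $a_1, \ldots, a_q$, to be chosen below, we put
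\begin{equation}
f_j := g_j(\ev), \qquad G_l := a_1f_1 + \cdots + a_lf_l, \qquad \omega_l := \frac1k dd^c \log G_l.
\end{equation}
The ratios of these functions do not depend on $\ell$, and neither does $\omega_l$. The form $\omega_l$ is smooth on the open set $U_l := \{x : \pi(x) \notin S, \ f_l(x) > 0\}$. By Lemma \ref{l_semi} a), $U_1 \subset \cdots \subset U_q$. Moreover, $\sum_j a_jg_j$ is a smooth Hermitian metric on $E_k^*$, so $\omega := \omega_q$ is smooth on $X$ and belongs to $\HH$.

\smallskip
\textit{Step 1: the choice of the coefficients.}
For $b \notin S$, the form $\sum_{j \leq l} a_jg_j$ is the pull-back of a positive definite form on $F_{l,b}^*$. So, on $X_b$, we have $G_l = \sum_i |s_i|^2$ for some basis $(s_i)$ of $F_{l,b}$. Therefore $\nu_l := \omega_l^n \wedge \pi^*\omega_B^m / \mathcal V$ is a positive measure on $U_l$. By Lemma \ref{l_vol}, Fubini's theorem and $N_k = Vk^n/n! + O(k^{n-1})$,
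\begin{equation}\label{e_mass}
\nu_l(U_l) \geq \frac{n!\, r_l - C_1k^{n-1}}{Vk^n} > \frac{r_l}{N_k} - \frac{C_2}{k},
\end{equation}
where $C_2 > 0$ is independent of $k$, of $l$ and of the coefficients.

We choose $a_1, a_2, \ldots$ in turn, so that for each $l$,
\begin{equation}\label{e_ind}
\int_{U_l} \frac{G_j}{G_l} \, d\nu_l > \frac{r_j}{N_k} - \frac{C_2}{k} \qquad \text{for all } j \leq l.
\end{equation}
For $j = l$, this is (\ref{e_mass}), and it holds whatever the coefficients are. In particular, we may take $a_1 = 1$. Suppose that $a_1, \ldots, a_{l-1}$ have been chosen. As $a_l \to 0$, the function $G_l$ tends to $G_{l-1}$ with all derivatives, locally uniformly on $U_{l-1}$. For $j < l$, Fatou's lemma then gives
\begin{equation}
\liminf_{a_l \to 0} \int_{U_l} \frac{G_j}{G_l} \, d\nu_l \geq \int_{U_{l-1}} \frac{G_j}{G_{l-1}} \, d\nu_{l-1} > \frac{r_j}{N_k} - \frac{C_2}{k}.
\end{equation}
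So (\ref{e_ind}) holds for all small $a_l$. This fixes $\omega$, and $\nu_q = \nu_\omega$.

\smallskip
\textit{Step 2: a pointwise bound for the curvature.}
The functions $p_j := a_jf_j/G_q$ are nonnegative and add up to $1$. We claim that over $B \setminus S$,
\begin{equation}\label{e_pt}
\kappa_\omega \geq \sum_{j=1}^q p_j \frac{\lambda_j}{k} - \frac{e \circ \pi}{k}.
\end{equation}
Fix $x \in X$ with $b := \pi(x) \notin S$. In the next two formulas, we sum over those $j$ for which $p_j(x) > 0$. By concavity of the logarithm,
\begin{equation}
\log G_q \geq \sum_j p_j(x) \log \frac{a_jf_j}{p_j(x)}
\end{equation}
near $x$, with equality at $x$. The difference of the two sides has a local minimum at $x$, and hence
\begin{equation}\label{e_jensen}
k\omega \geq \sum_j p_j(x) \, dd^c \log f_j \qquad \text{at } x.
\end{equation}
Choose a local holomorphic section $\sigma$ of $\pi$, with $\sigma(b) = x$, whose graph is $\omega$-orthogonal to the fiber at $x$. Then $\omega$ is at $x$ the sum of a vertical form and of the horizontal form $\pi^*\sigma^*\omega$, so (\ref{e_kappa}) gives $\kappa_\omega(x) = \Lambda(\sigma^*\omega)(b)$. Also, $f_j \circ \sigma = g_j(\xi)$ for the holomorphic section $\xi := \ev \circ \sigma$ of $E_k^*$. We pull back (\ref{e_jensen}) by $\sigma$, apply $\Lambda$, and use Lemma \ref{l_semi} b). This proves (\ref{e_pt}).

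\smallskip
\textit{Step 3: integration.}
Fix $t \in \R$. The function $\theta(y) := \min(y,t)$ is concave, nondecreasing and $1$-Lipschitz. Put $\theta_j := \theta(\lambda_j/k)$, so that $\theta_1 \geq \cdots \geq \theta_q$, and $\theta_1 - \theta_q \leq 2R$ by Proposition \ref{p_low} a). From (\ref{e_pt}) and summation by parts,
\begin{equation}
\theta(\kappa_\omega) + \frac{e \circ \pi}{k} \geq \sum_{j=1}^q p_j\theta_j = \theta_q + \sum_{j<q} (\theta_j - \theta_{j+1})\frac{G_j}{G_q}.
\end{equation}
We integrate this against $\nu_\omega$. Since $\pi_*\nu_\omega = db$, the term with $e$ contributes at most $1/k$, regardless of how the coefficients were chosen. By (\ref{e_ind}) for $l = q$,
\begin{equation}
\int \theta(\kappa_\omega) \, d\nu_\omega + \frac1k \geq \theta_q + \sum_{j<q} (\theta_j - \theta_{j+1})\Big( \frac{r_j}{N_k} - \frac{C_2}{k} \Big) \geq \int \theta \, d\eta_k - \frac{2RC_2}{k}.
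\end{equation}
Finally, $|y - t| = y + t - 2\theta(y)$. Together with the comparison of the means in Proposition \ref{p_low} a), this proves the theorem with $C := C_0 + 2 + 4RC_2$.
\end{proof}

\section{Seminorms from approximate critical Hermitian structures}\label{s_semi}

This section is devoted to Lemma \ref{l_semi}. We fix $k$ and write $E := E_k$. For a Hermitian metric $H$ on $E$, we define over $B \setminus S$ the endomorphism $A_H := \sum_j \lambda_j(\Pi_{F_j} - \Pi_{F_{j-1}})$. The next result holds for every holomorphic vector bundle on a compact K\"ahler manifold. It is due to Atiyah-Bott \cite{AB} for $m = 1$, to Daskalopoulos-Wentworth \cite{DW} for $m = 2$, and to Sibley in general.

\begin{thm}[{\cite[Theorem 1.3]{Sib}}]\label{t_Sib}
For every $\delta > 0$, there is a smooth Hermitian metric $H$ on $E$ such that $\int_B \|K_H - A_H\| \, db \leq \delta$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{l_semi}]
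Take such a metric $H$. Fix $j$, and put $F := F_j$ and $r := r_j$. The operator $A_H$ preserves $F$, it is at least $\lambda_j$ on $F$, and $\Tr[\Pi_F A_H] = r\mu(F)$. So (\ref{e_GC}) gives
\begin{equation}
\int_B \Tr[\beta_F] \, db = \int_B \Tr[\Pi_F(K_H - A_H)] \, db \leq r\delta.
\end{equation}
It also gives $K_F \geq \lambda_j - e'_j$ for $e'_j := \|K_H - A_H\| + \Tr[\beta_F]$, and we have $\int_B e'_j \, db \leq (r+1)\delta$.

Let $\xi$ be a local holomorphic section of $E^*$ over $B \setminus S$. Its restriction $\xi_F$ to $F$ is a holomorphic section of $F^*$, whose mean curvature $K_{F^*}$ is minus the transpose of $K_F$. Where $\xi_F \neq 0$, the usual inequality for the logarithm of the norm of a holomorphic section yields
\begin{equation}\label{e_sub}
\Lambda dd^c \log |\xi_F|^2 \geq -\frac{\langle K_{F^*}\xi_F, \xi_F \rangle}{|\xi_F|^2} \geq \lambda_j - e'_j.
\end{equation}

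It remains to make the form $\xi \mapsto |\xi_F|^2$ smooth across $S$. The inclusion of $F$ in $E$ defines a holomorphic section $\tau$ of $\bigwedge^r E \otimes (\det F)^{-1}$ on $B$, without zeros outside $S$. Fix a smooth metric $h_0$ on the line bundle $\det F$. Writing $\tau$ in an orthonormal basis of $F$, we see that its contraction with $\xi$ satisfies $|\iota_\xi\tau|^2 = |\tau|^2|\xi_F|^2$ outside $S$. For $\varepsilon > 0$, we set
\begin{equation}
g_j(\xi) := \frac{|\iota_\xi\tau|^2}{|\tau|^2 + \varepsilon}.
\end{equation}
This form is smooth on $B$. It has the properties in a), since $\tau$ has no zeros at all when $F = E$. With $u_\varepsilon := \log(|\tau|^2 + \varepsilon)$ and $u_0 := \log|\tau|^2$, we have $\log g_j(\xi) = \log|\xi_F|^2 + u_0 - u_\varepsilon$ outside $S$. By (\ref{e_sub}), property b) holds for
\begin{equation}
e := \sum_{j=1}^q e_j, \qquad e_j := e'_j + |\Lambda dd^c u_\varepsilon - \Lambda dd^c u_0|.
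\end{equation}

We check that the last term is small in $L^1$. On $B \setminus S$, we have $\Lambda dd^c u_0 = \Lambda c_1(\det F, h_0) - \Tr[K_F]$. By (\ref{e_GC}), this function has integral zero and is bounded below by a constant $-M \leq 0$. Now $u_\varepsilon$ is a convex function of $u_0$ with derivative in $[0,1]$, so $\Lambda dd^c u_\varepsilon \geq -M$ as well, and its integral is zero by Stokes' theorem. Finally, $\Lambda dd^c u_\varepsilon \to \Lambda dd^c u_0$ pointwise on $B \setminus S$ as $\varepsilon \to 0$. Nonnegative functions which converge pointwise, and whose integrals converge to the finite integral of the limit, converge in $L^1$ (Scheff\'e's lemma). Hence $\Lambda dd^c u_\varepsilon \to \Lambda dd^c u_0$ in $L^1$. Choosing first $\delta$ and then $\varepsilon$ small enough, we get $\int_B e \, db \leq 1$.
\end{proof}

\section{Volumes of linear series and monomial degenerations}\label{s_vol}

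Our last task is to prove Lemma \ref{l_vol}. Effective bounds of this kind are known, see for example Yuan-Zhang \cite{YZ}. We give a direct proof, using initial monomials as in Okounkov \cite{Ok}, Lazarsfeld-Musta\c{t}\u{a} \cite{LM} and Kaveh-Khovanskii \cite{KK}, and a rescaling of coordinates as in Witt Nystr\"om \cite{WN}.

\begin{proof}[Proof of Lemma \ref{l_vol}]
The number of components of $X_b$ does not depend on $b$, and $\dim W$ is at most the sum of the dimensions of the restrictions of $W$ to them. So it is enough to treat one component $Y$, and we may assume that $W \neq 0$.

The integrand is the $n$-th power of the pull-back of a Fubini-Study form under the rational map $Y \dashrightarrow \mathbb{P}(W^*)$. The integral can be computed on the closure of the graph of this map, and all Fubini-Study forms are cohomologous. Hence its value, which we call $d(W)$, depends only on $W$ and not on the spanning family.

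Fix a point $y \in Y$, coordinates $z$ centered at $y$, and a local frame of $L$. Let $k_0$ be such that $L^{\otimes k_0}$ is very ample on all fibers. The multiplicity of a divisor at a point is at most its degree in a projective embedding. So a nonzero $s \in W$ vanishes at $y$ to order at most $k k_0^{n-1}V$.

Choose $w_1, \ldots, w_n \in [1,2]$ linearly independent over $\mathbb{Q}$. Among the monomials $z^\alpha$ which occur in the Taylor series of $s$, exactly one has the least weight $w \cdot \alpha$. We call it initial. Its exponent satisfies $|\alpha| \leq w \cdot \alpha \leq Dk$, where $D := 2k_0^{n-1}V$. Gaussian elimination provides a set $\Gamma \subset \mathbb{Z}^n \cap [0,Dk]^n$ and a basis $(s_\alpha)_{\alpha \in \Gamma}$ of $W$ such that $s_\alpha$ has initial term $z^\alpha$. As $\varepsilon \to 0$,
\begin{equation}
\varepsilon^{-w \cdot \alpha} s_\alpha(\varepsilon^{w_1}z_1, \ldots, \varepsilon^{w_n}z_n) \longrightarrow z^\alpha
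\end{equation}
locally uniformly on $\C^n$, and hence with all derivatives.

We compute $d(W)$ with the basis $(\varepsilon^{-w \cdot \alpha}s_\alpha)$. As the integrand is nonnegative, we may restrict it to the image of any compact subset of $(\C^*)^n$ under the above rescaling. Letting $\varepsilon \to 0$ and then exhausting $(\C^*)^n$, we get
\begin{equation}\label{e_toric}
d(W) \geq \int_{(\C^*)^n} \Big( dd^c \log \sum_{\alpha \in \Gamma} |z^\alpha|^2 \Big)^n = n! \vol(P),
\end{equation}
where $P$ is the convex hull of $\Gamma$. The equality is the classical toric computation. In the variables $x_i = \log|z_i|^2$, the integral is $n!$ times the volume of the image of the gradient of the convex function $\log \sum_\alpha \exp(\alpha \cdot x)$, and this image is the relative interior of $P$.

The cubes $\alpha + [0,1)^n$, $\alpha \in \Gamma$, are disjoint and contained in $P + [0,1]^n$. Adding a unit coordinate segment to a compact convex set increases its volume by the $(n-1)$-dimensional volume of its projection along that segment. Doing this $n$ times, inside $[0,Dk+1]^n$, we find
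\begin{equation}
\dim W = \#\Gamma \leq \vol(P + [0,1]^n) \leq \vol(P) + n(Dk+1)^{n-1}.
\end{equation}
Together with (\ref{e_toric}), this proves the lemma.
\end{proof}

\end{document}
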